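\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Non-uniqueness of the phase boundary\\ in the parabolic problem with hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The heat equation with a discontinuous hysteresis operator is shown to have a continuum of strong solutions with the same initial state. Each of them has a single monotone phase boundary and is transversal at all positive times. Among non-transversal data with one phase change, this happens on a set which is open in $W^2_\infty$ and dense in $W^2_q$, $q<\infty$. The solution operator of the transversal problem has no continuous extension to these data, and spatial discretization need not converge even weakly. Under a smooth boundary flux, a solution with transversal initial data can branch in finite time. The order of degeneracy of the initial data in the examples is sharp.

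\medskip\noindent
\textit{Keywords: hysteresis, parabolic equation, phase boundary, transversality, non-uniqueness.}
\end{abstract}

\section{Introduction}

We study the free boundary problem for the equation
\begin{equation}\label{eq}
\partial_tu-\Delta u=\cH(u),
\end{equation}
in which the source is a non-ideal relay placed at every point $x$.

The relay has two thresholds $\alpha<\beta$ and two states: phase~I (heating, $\cH=1$) and phase~II (cooling, $\cH=-1$). Let $u$ be continuous, and let $\tau$ be the last moment in $[0,t]$ at which $u(x,\tau)\notin(\alpha,\beta)$. Then
\[
\cH(u)(x,t)=\begin{cases}\ \ 1,& u(x,\tau)\le\alpha,\\ -1,& u(x,\tau)\ge\beta.\end{cases}
\]
If there is no such moment, the point $x$ keeps the phase prescribed at $t=0$. The boundary between the phases is unknown and depends on the whole history of $u$.

Equations of this type go back to the model of bacterial growth in \cite{HJ80}; for other applications see \cite{Vis94}. Weak solutions were constructed by Alt \cite{Alt85} and Visintin \cite{Vis86}, who replaced the relay by set-valued operators admitting values between $-1$ and $1$. According to the survey \cite{AU15}, examples of non-uniqueness and instability of such weak solutions are discussed in \cite{Alt85}. Nevertheless, uniqueness and continuous dependence on the data have remained the basic open questions for \eqref{eq}, see \cite{Vis14,CGT16,GT18,ATU24}. One could hope that solutions with the genuine relay are always unique, or at least that a suitable selection of weak solutions makes the problem well posed.

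Let $\Omega=(-1,1)$ and $Q_T=\Omega\times(0,T]$. We consider the problem
\begin{equation}\label{P}
\begin{aligned}
\partial_tu-\Delta u&=\cH(u)&&\text{in } Q_T,\\
\partial_xu(\pm1,t)&=\pm\psi(t)&&\text{for } 0<t\le T,\\
u(x,0)&=\varphi(x)&&\text{in }\Omega,
\end{aligned}
\end{equation}
with phase~I on $[-1,0]$ and phase~II on $(0,1]$ at the initial moment. The flux $\psi$ is smooth with $\psi(0)=0$, and it is identically zero outside \S\S\,\ref{s:cascade} and \ref{s:trans}. A \emph{solution} always means a strong solution: $u\in W^{2,1}_q(Q_T)$ for some $q>3$, and the equation holds almost everywhere. We call $\varphi$ \emph{admissible} if
\[
\varphi\in W^2_\infty(\Omega),\qquad \varphi'(\pm1)=0,\qquad \varphi<\beta\ \text{ on }[-1,0],\qquad \varphi>\alpha\ \text{ on }(0,1].
\]
An admissible function is \emph{transversal} if $\varphi(0)>\alpha$ or $\varphi'(0)>0$. The remaining admissible functions, those with $\varphi(0)=\alpha$ and $\varphi'(0)=0$, form the set $\cN$.

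For transversal data, local existence and continuous dependence were proved by Gurevich, Shamin and Tikhomirov \cite{GShT13}, and uniqueness by Gurevich and Tikhomirov \cite{GT12}. These results apply as long as the solution stays transversal. Apushkinskaya, Tikhomirov and Uraltseva \cite{ATU24} showed that for transversal data in $W^2_\infty$ the phase boundary is Lipschitz. They also showed that no solution with a phase boundary exists when $\varphi$ touches the switching threshold inside one phase. In \cite{GT17,GT18} such tangencies were studied by discretizing $x$, and the lattice dynamics was proposed as a guide to a well-posed continuous problem.

In the present paper the questions of uniqueness and continuous dependence are answered in the negative, already for strong solutions. The main result (Theorem~\ref{t:open}) gives an explicit set of initial functions, open in $\cN$ in the norm of $W^2_\infty$ and dense in $\cN$ in the norm of $W^2_q$, for which problem \eqref{P} with zero flux has a continuum of solutions. They all lie in $W^{2,1}_\infty$, have a single phase boundary, and are transversal for every $t>0$. Each of them is the limit of a sequence of the unique solutions $u_\delta$ with the transversal data $\varphi+\delta$, $\delta\downarrow0$. Hence \emph{no notion of solution that agrees with the strong one in the transversal case can depend continuously on the initial data}.

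We also prove three complements. A solution with transversal data can branch at a positive time, if the flux is smooth and vanishes up to that time (Theorem~\ref{t:branch}). The lattice approximations may have no limit (Theorem~\ref{t:lattice}). Finally, in the examples $\varphi'(x)$ is close to $|x|$ near the origin, whereas the solution is unique if $\varphi'(x)\ge\kappa|x|$ there with $\kappa>1+\pi/4$ (Theorem~\ref{t:sharp}).

The mechanism is as follows. We choose the data so that, with the phases frozen, $u(0,t)$ would dip slightly below $\alpha$ during very short time intervals $\dots,J_{k+1},J_k,J_{k-1},\dots$ accumulating at $t=0$. Suppose that the phase boundary advances by $m$ during $J_{k+1}$. A time $t$ later, this has raised $u(0,\cdot)$ by about $m\sqrt t$. The effect is negligible during $J_{k+1}$ itself, large enough to cancel the dip in $J_k$, and too small to cancel the deeper dip in $J_{k-1}$. So the boundary moves in every second interval. There is no first interval, and nothing decides the parity.

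The use of events accumulating at the initial moment is borrowed from the counterexamples of Bressan, Schatzman and Ballard in the mechanics of impacts \cite{Bre60,Sch78,Bal00}. The description of solutions as fixed points of a monotone envelope map is taken from \cite{GShT13,ATU24}.

\medskip
We use the following notation. The letters $c$ and $C$ denote positive constants, and $A\asymp B$ means that $A/B$ lies between two absolute positive constants. We put
\[
K(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t},\qquad (K*f)(x,t)=\int_{\mathbb R}K(x-y,t)f(y)\,dy .
\]
The Neumann and Dirichlet heat kernels of $\Omega$ are $N(x,y,t)$ and $D(x,y,t)$, and
\[
E(x,y,t)=2\int_0^tN(x,y,\tau)\,d\tau\quad\text{for }t>0,\qquad E(x,y,t)=0\quad\text{for }t\le0 .
\]

Let us list the facts about the linear equation that will be needed. One has $0\le D\le K(x-y,t)\le N$. By the method of images, the three kernels differ by $O(e^{-c/t})$ as $t\to0$ if $|x|\le1/2$ or $|y|\le1/2$. Hence there is $T_0>0$ such that for $x\in\overline\Omega$, $|y|\le1/2$ and $0<t\le T_0$
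\begin{equation}\label{E}
2N\le t^{-1/2},\qquad \sqrt t-|x-y|\le E\le2\sqrt t,\qquad |\partial_xE|\le2 .
\end{equation}
The lower bound holds because $2\int_0^tK(z,\tau)\,d\tau$ is $1$-Lipschitz in $z$ and equals $2\sqrt{t/\pi}$ at $z=0$. The last bound follows from $\frac12\partial_xE=\int_{-1}^xN(z,y,t)\,dz-\mathbf 1_{\{x>y\}}$. Also,
\begin{equation}\label{abs}
2\sqrt{t/\pi}\le (K*|y|)(x,t)\le2\sqrt{t/\pi}+|x| .
\end{equation}
We shall use the \emph{localization principle}: a bounded caloric function in $(-2\rho,2\rho)\times(0,T)$ with zero initial values is $O(e^{-c/t})$ for $|x|\le\rho$, together with its derivative in $x$.

The plan of the paper is the following. In \S\,\ref{s:cascade} non-uniqueness is derived from conditions on the linear problem with frozen phases. In \S\,\ref{s:nontrans} we construct non-transversal data satisfying these conditions, and in \S\,\ref{s:trans} we treat transversal data. Lattice approximations are considered in \S\,\ref{s:lattice}. The uniqueness theorem is proved in \S\,\ref{s:sharp}.

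\section{The case of a cascade of switchings}\label{s:cascade}

Let $\varphi$ be admissible and $\varphi(0)=\alpha$. We consider \eqref{P} with the initial functions $\varphi+\delta$, $0\le\delta\le\delta_0$. Denote by $G$ the solution of the \emph{frozen problem}
\begin{equation}\label{G}
\partial_tG-\Delta G=-\sgn x,\qquad \partial_xG(\pm1,t)=\pm\psi(t),\qquad G(\cdot,0)=\varphi-\alpha .
\end{equation}
The derivative $\partial_tG$ is bounded, since it is caloric with bounded initial values and bounded flux.

Choose $\rho\in(0,1/4]$ such that $\varphi<\beta$ on $[-1,\rho]$. Then take $T\le T_0$ and $\delta_0$ so small that for $0\le t\le T$
\begin{equation}\label{margin}
\alpha+\delta_0+G+2t<\beta\quad\text{on }[-1,\rho],\qquad G-2t>0\quad\text{on }[\rho,1].
\end{equation}
Every solution satisfies $|u-\alpha-\delta-G|\le2t$. By \eqref{margin}, only points $y\in(0,\rho)$ can switch, and each of them at most once, from phase~II to phase~I. This happens at the first moment $r(y)$ when $u(y,\cdot)\le\alpha$; we put $r(y)=\infty$ if there is none. Thus
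\begin{equation}\label{rep}
u=\alpha+\delta+G+W,\qquad W(x,t)=\int_0^\rho E\bigl(x,y,t-r(y)\bigr)\,dy .
\end{equation}
The function $W$ is nonnegative and nondecreasing in $t$.

Let $\xi:[0,T]\to[0,\rho]$ be continuous and nondecreasing, with $\xi(0)=0$. Let $v^\xi$ solve the linear problem with the data $\varphi+\delta$, $\psi$ and with the right-hand side equal to $1$ for $x\le\xi(t)$ and to $-1$ for $x>\xi(t)$. It also satisfies $|v^\xi-\alpha-\delta-G|\le 2t$, and it has the form \eqref{rep} with $r(y)=\inf\{t:\xi(t)\ge y\}$. Put
\begin{equation}\label{R}
a(t)=\min\{x\in[0,\rho]:v^\xi(x,t)\ge\alpha\},\qquad (\cR_\delta\xi)(t)=\sup_{[0,t]}a .
\end{equation}
Suppose that $\partial_xv^\xi>0$ on $[0,\rho]\times(0,T]$ and that $a$ is continuous. Then for $x\in(0,\rho]$ the inequality $v^\xi(x,t)\le\alpha$ is equivalent to $x\le a(t)$, so that $\cH(v^\xi)=1$ exactly for $x\le(\cR_\delta\xi)(t)$. In this case $v^\xi$ solves \eqref{P} if and only if $\cR_\delta\xi=\xi$. For two pairs $(\delta,\xi)$ and $(\tilde\delta,\tilde\xi)$, the first inequality in \eqref{E} gives
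\begin{equation}\label{diff}
|v^\xi-v^{\tilde\xi}|(x,t)\le|\delta-\tilde\delta|+\int_0^t\frac{|\xi(\tau)-\tilde\xi(\tau)|}{\sqrt{t-\tau}}\,d\tau .
\end{equation}

\begin{defin}\label{d:cascade}
Let $\gamma=1/100$. Suppose that for $k\ge k_0$ we are given intervals (\emph{windows}) $J_k=[t_k^-,t_k^+]$ with $t_k^+\to0$ and $d_k:=t_k^--t_{k+1}^+>0$, moments $t_k\in J_k$, and positive numbers $m_k$, $p_k$ with $p_{k+1}\le p_k$. Put $\eps_k=m_kp_k$ and $T=t_{k_0}^+$. These objects form a \emph{cascade} for $G$ if, for some $\rho>0$ and all $k\ge k_0$,
\begin{itemize}
\item[(C1)] $G(0,t)\ge0$ for $t\in[0,T]$ outside the windows, $G(0,t)\ge-2\eps_k$ for $t\in J_k$, and $G(0,t_k)\le-\eps_k/2$;
\item[(C2)] $\partial_xG\ge p_k/2$ on $[0,\rho]\times[t_k^-,T]$, and $\partial_xG(x,t_k)\le2p_k$ for $0\le x\le m_k$;
\item[(C3)] $m_{k+1}\le\gamma m_k$ and $m_k\le\gamma p_k$;
\item[(C4)] $\eps_k\le\gamma\, m_{k+1}\sqrt{d_k}$;
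\item[(C5)] $m_k|J_k|^{1/2}+\sum_{j\ge k+2}m_j(t_k-t_j^-)^{1/2}\le\gamma\,\eps_k$.
\end{itemize}
\end{defin}

In the rest of this section $G$ has a cascade. The conditions persist when $\rho$ is decreased and $k_0$ is increased. We may therefore assume that $4m_{k_0}<\rho$, $T\le T_0$, and that \eqref{margin} holds with $\delta_0=\eps_{k_0}$. From (C3) and (C4) we get
\begin{equation}\label{small}
\eps_{k+1}\le\gamma\eps_k,\qquad m_k\le\gamma p_k\le\gamma^3\sqrt{d_k},
\end{equation}
and from (C1) and (C2)
\begin{equation}\label{dip}
G(x,t_k)\le-\eps_k/4\qquad\text{for }0\le x\le m_k/8 .
\end{equation}

By (C1) and (C2), $G(x,t)>0$ for $0<x\le\rho$, unless $t\in J_k$ and $x\le4m_k$ for some $k$. Since $W\ge0$, every solution has the following property:
\begin{equation}\label{conf}
\text{if }r(y)\le T,\text{ then }r(y)\in J_k\text{ and }y\le4m_k\text{ for some }k .
\end{equation}
Let $\mathbb K$ be the set of continuous nondecreasing functions $\xi$ on $[0,T]$ which are constant between consecutive windows and satisfy $\xi(0)=0$ and $\xi(t_k^+)\le4m_k$ for all $k$. Property \eqref{conf} holds also for $v^\xi$ with $\xi\in\mathbb K$.

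If \eqref{conf} holds, then $|\partial_xW|\le8m_k\le p_k/4$ until the window $J_{k-1}$ opens (until $T$ if $k=k_0$). Since $p_k$ is monotone, every solution $u$, and every $u=v^\xi$ with $\xi\in\mathbb K$, satisfies
\begin{equation}\label{slope}
\partial_xu\ge p_k/4\qquad\text{on }[0,\rho]\times[t_k^-,T].
\end{equation}
Consequently, the function $a$ built from $u$ as in \eqref{R} is continuous for $t>0$. It vanishes outside the windows and does not exceed $4m_k$ on $J_k$. So it is continuous on $[0,T]$, and its monotone envelope belongs to $\mathbb K$. Thus $\cR_\delta$ maps $\mathbb K$ into itself, and the solutions of \eqref{P} are exactly the functions $v^s$ with $s\in\mathbb K$, $\cR_\delta s=s$. The phase boundary is the curve $x=s(t)$. By \eqref{diff} and \eqref{slope},
\begin{equation}\label{lip}
|a(t)-\tilde a(t)|\le\frac4{p_k}\Bigl(|\delta-\tilde\delta|+\int_0^t\frac{|\xi(\tau)-\tilde\xi(\tau)|}{\sqrt{t-\tau}}\,d\tau\Bigr),\qquad t\ge t_k^- .
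\end{equation}

\begin{lemma}\label{l:delta}
For $0<\delta\le\delta_0$ there is exactly one solution $u_\delta$ in $Q_T$. Its phase boundary $s_\delta\in\mathcal C([0,T])$ depends continuously on $\delta$.
\end{lemma}

\begin{proof}
Fix $k$ and let $\delta>2\eps_{k+1}$. Then $a=0$ on $[0,t_k^-]$ for every $\xi\in\mathbb K$. Equip the closed set $\mathbb K$ with the distance $\max e^{-Lt}|\xi(t)-\tilde\xi(t)|$. Passing to monotone envelopes does not increase this distance. By \eqref{lip}, the map $\cR_\delta$ is Lipschitz in $\xi$ with the constant $4p_k^{-1}\sqrt{\pi/L}$, and Lipschitz in $\delta$. For large $L$ it is a contraction, uniformly in $\delta>2\eps_{k+1}$.
\end{proof}

The next lemma is a variant of the one-sided estimates in \cite[\S\,4]{ATU24}.

\begin{lemma}\label{l:speed}
Let $M_k=\sup|\partial_tG|$ over $(0,4m_k]\times J_k$. For $0\le\delta\le\delta_0$, the phase boundary $s$ of any solution is Lipschitz on $J_k$ with the constant $4M_k/p_k$. If $\dot s(t)\le Ct^{-1/2}$ almost everywhere, then $u\in W^{2,1}_\infty(Q_T)$.
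\end{lemma}

\begin{proof}
Let $t<t'$ be points of $J_k$ with $y:=s(t')>s(t)$. Then $u(y,t'')=\alpha$ for some $t''\in(t,t']$, while $u(s(t),t)\ge\alpha$. Since $W$ is nondecreasing in time,
\[
\tfrac14p_k\,(y-s(t))\le u(y,t)-u(y,t'')\le G(y,t)-G(y,t'')\le M_k(t'-t).
\]
If $\dot s\le Ct^{-1/2}$, then $\partial_tW=2\int_0^tN(x,s(\tau),t-\tau)\,\dot s(\tau)\,d\tau$ is bounded by \eqref{E}. So $\partial_tu$ is bounded, and by the equation so is $\Delta u$.
\end{proof}

For a given solution we call the window $J_k$ \emph{active} if $s(t_k)\ge m_k/8$, and \emph{silent} if no point switches during $J_k$.

\begin{lemma}\label{l:alt}
Let $0\le\delta\le\delta_0$ and $k\ge k_0$.
\begin{itemize}
\item[1)] If $J_{k+1}$ is active, then $J_k$ is silent.
\item[2)] If $J_{k+1}$ is silent and $\delta\le\eps_k/8$, then $J_k$ is active.
\end{itemize}
\end{lemma}

\begin{proof}
1) Let $t\in J_k$ and $0<x\le4m_k$. For $0<y\le m_{k+1}/8$ we have $t-r(y)\ge d_k$. By \eqref{E} and \eqref{small}, $E(x,y,t-r(y))\ge\sqrt{d_k}-4m_k\ge\sqrt{d_k}/2$. Now (C4) gives
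\[
W(x,t)\ge\frac{m_{k+1}\sqrt{d_k}}{16}\ge\frac{\eps_k}{16\gamma}>2\eps_k\ge-G(x,t).
\]
Thus $u(x,t)>\alpha$. By \eqref{conf}, no other point can switch during $J_k$ either.

2) The points that switch during $J_j$ lie in $(0,4m_j]$, and there are none for $j=k+1$. By \eqref{E} and (C5),
\[
W(x,t_k)\le8m_k|J_k|^{1/2}+8\sum_{j\ge k+2}m_j(t_k-t_j^-)^{1/2}\le8\gamma\eps_k<\eps_k/8 .
\]
Together with \eqref{dip} this gives $u(m_k/8,t_k)<\alpha$.
\end{proof}

Fix $\tau\in(0,T]$ and $n\ge k_0$ with $t_n^+<\tau$. For $k\ge n$ take $\delta=\delta_k:=\eps_k/8$. All windows $J_j$ with $j>k$ are silent, because $\delta_k>2\eps_j$. By Lemma~\ref{l:alt}, $J_k$ is active, $J_{k-1}$ is silent, $J_{k-2}$ is active, and so on. Hence
\begin{equation}\label{parity}
\begin{aligned}
s_{\delta_k}(t_n)&\ge m_n/8&&\text{if $k-n$ is even},\\
s_{\delta_k}(t_n)&\le4m_{n+1}\le m_n/25&&\text{if $k-n$ is odd}.
\end{aligned}
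\end{equation}
Let $b\in[m_n/25,\,m_n/8]$ be arbitrary. By Lemma~\ref{l:delta} and \eqref{parity}, there are $\delta_k'\in[\delta_{k+1},\delta_k]$ with $s_{\delta_k'}(t_n)=b$. The functions $s_{\delta_k'}$ are equicontinuous by Lemma~\ref{l:speed} and the definition of $\mathbb K$. So a subsequence converges uniformly to some $s\in\mathbb K$ with $s(t_n)=b$.

The map $(\delta,\xi)\mapsto\cR_\delta\xi$ is continuous on $[0,\delta_0]\times\mathbb K$. Indeed, for every $j$ we have \eqref{lip} on $[t_j^-,T]$ and $0\le a\le4m_{j+1}$ on $[0,t_j^-]$. Therefore $\cR_0s=s$, and $v^s$ is a solution with the initial function $\varphi$. By \eqref{diff} it is the uniform limit of the corresponding solutions $u_{\delta_k'}$. Different values of $b$ give different phase distributions at time $t_n$, hence solutions that differ in $Q_\tau$.

We have proved the following statement.

\begin{thm}\label{t:cascade}
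Let $\varphi$ be admissible, $\varphi(0)=\alpha$, and let the solution $G$ of \eqref{G} have a cascade. Then there are $T,\delta_0>0$ such that the following holds for every $\tau\in(0,T]$.
\begin{itemize}
\item[(i)] Problem \eqref{P} has a continuum of solutions in $Q_T$ that are pairwise different in $Q_\tau$.
\item[(ii)] For $0<\delta\le\delta_0$, the problem with the initial function $\varphi+\delta$ has exactly one solution $u_\delta$ in $Q_T$. Each solution of the family in {\rm(i)} is the uniform limit of $u_\delta$ along a sequence $\delta\downarrow0$. In particular, $u_\delta$ has no limit in the sense of distributions in $Q_\tau$ as $\delta\downarrow 0$.
\item[(iii)] For $0\le\delta\le\delta_0$, the phase boundary of every solution is a single continuous nondecreasing curve $x=s(t)$, and $\partial_xu(s(t),t)>0$ for $0<t\le T$.
\end{itemize}
\end{thm}

\section{The case of non-transversal initial data}\label{s:nontrans}

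All our cascades come from functions of the form
\begin{equation}\label{g}
g(t)=\eps(t)\bigl(\lambda^{-17}\sin^2\pi\theta(t)-1\bigr),\qquad t>0,
\end{equation}
where $\lambda$, $\theta$, $\eps$ and an accompanying slope $p$ are taken from one row of Table~\ref{tab}. In rows A and C, $\lambda$ is a sufficiently small absolute constant.

\begin{table}[ht]
\centering
\caption{}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.5}
\small
\begin{tabular}{c|c|c|c|c||c|c|c}
\hline
Row&$\lambda$&$\theta(t)$&$\eps(t)$&$p(t)$&$t_k$&$m_k$&$d_k\asymp$\\ \hline
A&const&$\ln t/(4\ln\lambda)$&$\lambda^{21}t$&$\lambda^3\sqrt t$&$\lambda^{4k}$&$\lambda^{2k+18}$&$\lambda^{4k}$\\
B&$t^{1/6}$&$-\ln t$&$e^{-\theta^2/6}$&$t$&$e^{-k}$&$e^{k-k^2/6}$&$e^{-k}$\\
C&const&$\lambda^6t^{-3}$&$\lambda^{2\theta}$&$t^2$&$\lambda^2k^{-1/3}$&$\lambda^{2k-4}k^{2/3}$&$\lambda^2k^{-4/3}$\\ \hline
\end{tabular}
\end{table}

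\begin{lemma}\label{l:table}
Suppose that, for one of the rows of Table~\ref{tab}, all small $t>0$ and $0\le x\le\rho$,
\begin{equation}\label{crit}
|G(0,t)-g(t)|\le\tfrac12\eps(t),\qquad \tfrac34p(t)+\tfrac14x\le\partial_xG(x,t)\le\tfrac32p(t)+2x .
\end{equation}
Then $G$ has a cascade.
\end{lemma}

\begin{proof}
Define $t_k$ by $\theta(t_k)=k$. Let $\lambda_k,\eps_k,p_k$ be the values of $\lambda,\eps,p$ at $t_k$, and put
\[
m_k=\eps_k/p_k,\qquad J_k=\{t:|\theta(t)-k|\le\lambda_k^8\}.
\]
This gives the last three columns of the table. In every row, for large $k$ and $j>k$, we read off
\begin{equation}\label{scales}
\begin{gathered}
m_{k+1}\asymp\lambda_k^2m_k,\qquad p_k\asymp\lambda_k^3\sqrt{d_k},\qquad m_k\le\lambda_kp_k,\\
|J_k|\le C\lambda_k^7d_k,\qquad t_k-t_j^-\le C(j-k)d_k,
\end{gathered}
\end{equation}
with absolute constants. Since $\lambda_k$ is nonincreasing, $m_j\le(C\lambda_k^2)^{j-k}m_k$. Therefore
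\[
\frac{\eps_k}{m_{k+1}\sqrt{d_k}}\le C\lambda_k,\qquad
\frac{m_k|J_k|^{1/2}}{\eps_k}\le C\lambda_k^{1/2},\qquad
\sum_{j\ge k+2}\frac{m_j(t_k-t_j^-)^{1/2}}{\eps_k}\le\frac{C\lambda_k^4\sqrt{d_k}}{p_k}\le C\lambda_k .
\]
As $\lambda_k$ is small, (C3)--(C5) follow.

On $J_k$ the ratios $\eps(t)/\eps_k$ and $p(t)/p_k$ lie in $[3/4,4/3]$. Thus $G(0,t)\ge-\frac32\eps(t)\ge-2\eps_k$ on $J_k$, and $G(0,t_k)\le-\eps_k/2$. If $t$ is outside the windows and $k$ is the integer nearest to $\theta(t)$, then $\sin^2\pi\theta(t)\ge4\lambda_k^{16}\ge2\lambda(t)^{17}$. So $g(t)\ge\eps(t)$ there, and (C1) holds. Finally, $p$ is increasing and $m_k\le\gamma p_k$, so \eqref{crit} implies (C2).
\end{proof}

To realize $g$ as the trace of a caloric function, we use the identity
\begin{equation}\label{moment}
A(\zeta)\,(K*|y|^{2\zeta})(0,t)=t^\zeta,\qquad A(\zeta)=\frac{\sqrt\pi}{4^\zeta\,\Gamma(\zeta+1/2)},\qquad\re\zeta>0 .
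\end{equation}

We start with row A. Put $\omega=\pi/(2|\ln\lambda|)$, so that
\[
g(t)=\tfrac12\lambda^4t\bigl(1-\cos(\omega\ln t)\bigr)-\lambda^{21}t .
\]
Since $A(1)=1/2$, we have $g(t)=(K*V_A)(0,t)$ for
\[
V_A(x)=\bigl(\tfrac14\lambda^4-\tfrac12\lambda^{21}\bigr)x^2-\tfrac12\lambda^4\re\bigl(A(1+i\omega)|x|^{2+2i\omega}\bigr).
\]
Here $|V_A''|\le C\lambda^4$ with an absolute constant. Define
\begin{equation}\label{phistar}
\varphi_*(x)=\alpha+\frac12\Bigl(1+\frac{\sqrt\pi}2\lambda^3\Bigr)x|x|+V_A(x),
\end{equation}
and let $\cN_*$ be the set of all $\varphi\in\cN$ such that
\begin{equation}\label{near}
\limsup_{x\to0}\frac{|\varphi'(x)-\varphi_*'(x)|}{|x|}<\lambda^{22}.
\end{equation}

Let $\varphi\in\cN_*$. Choose $\rho$ such that $w=\varphi-\varphi_*$ satisfies $|w'(x)|\le\lambda^{22}|x|$ on $[-2\rho,2\rho]$, and extend $w$ from this interval to $\mathbb R$ continuously by constants. The function $x|x|/2$ is a stationary solution of the equation in \eqref{G}. By the localization principle,
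\[
G=\frac{x|x|}2+K*\Bigl(\frac{\sqrt\pi}4\lambda^3y|y|+V_A+w\Bigr)+O(e^{-c/t}),\qquad|x|\le\rho,
\]
and this relation may be differentiated in $x$. Since $|w(y)|\le\lambda^{22}y^2/2$ and $|V_A'(y)+w'(y)|\le C\lambda^4|y|$, we obtain for $0\le x\le\rho$
\begin{gather*}
|G(0,t)-g(t)|\le\lambda^{22}t+O(e^{-c/t}),\\
\partial_xG=x+\bigl(1+O(\lambda)\bigr)\frac{\sqrt\pi}2\lambda^3\,K*|y|+O(e^{-c/t}).
\end{gather*}
In view of \eqref{abs}, this gives \eqref{crit}. Moreover, $\partial_tG$ is bounded and $p_k=\lambda^3\sqrt{t_k}$. So Lemma~\ref{l:speed} yields $\dot s\le Ct^{-1/2}$ for every solution.

The set $\cN_*$ is open in $\cN$ in the norm of $W^2_\infty$, because $|\varphi'(x)-\tilde\varphi'(x)|\le|x|\,\|\varphi''-\tilde\varphi''\|_\infty$ for $\varphi,\tilde\varphi\in\cN$. Next, let $\chi$ be a smooth even cut-off function, $0\le\chi\le1$, equal to $1$ near the origin. For any $\varphi\in\cN$ and small $\eta>0$, the function $\varphi+\chi(x/\eta)(\varphi_*-\varphi)$ belongs to $\cN_*$. The added term has uniformly bounded second derivative and shrinking support. So it tends to zero in $W^2_q(\Omega)$, $q<\infty$, as $\eta\to0$.

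This proves the main result of the paper.

\begin{thm}\label{t:open}
Let $\alpha<\beta$ be arbitrary and $\psi\equiv0$. The set $\cN_*$ defined by \eqref{phistar}, \eqref{near} is open in $\cN$ in the norm of $W^2_\infty(\Omega)$, and dense in $\cN$ in the norm of $W^2_q(\Omega)$ for every $q<\infty$.

For every $\varphi\in\cN_*$ there is $T>0$ such that problem \eqref{P} has a continuum of solutions in $Q_T$, and all assertions of Theorem~\ref{t:cascade} hold. The solutions belong to $W^{2,1}_\infty(Q_T)$, and their phase boundaries are H\"older continuous with exponent $1/2$.
\end{thm}

The second derivative of $\varphi_*$ oscillates near the origin. We now show that this roughness is not the cause of non-uniqueness.

First we construct two odd solutions $U_1$, $U_2$ of the frozen equation with zero flux. Put $S(x)=x|x|/2-x$ and $\sigma=\sin(\pi x/2)$, so that $x=\frac2\pi\arcsin\sigma$. For $\nu=1,2$ the function
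\[
x+\frac{\nu!}{(2\nu+1)!}\,x^{2\nu+1}
\]
is a series in odd powers of $\sigma$ with positive coefficients. Let $Y_\nu(x)$ be its partial sum up to $\sigma^{2\nu+1}$. This is a finite linear combination of the Neumann eigenfunctions $\sin\frac{(2j+1)\pi x}2$. So there is a caloric function $Z_\nu$, defined for all $t\in\mathbb R$, with zero flux and $Z_\nu(\cdot,0)=Y_\nu$. We set $U_\nu=S+Z_\nu$. Keeping only the first term of $Y_\nu$, we find
\begin{equation}\label{U0}
\partial_xU_\nu(x,0)\ge|x|-1+\cos\frac{\pi x}2 .
\end{equation}
The right-hand side is positive for $0<|x|<1$ and is at least $|x|/3$ for $|x|\le1/2$.

Since $\partial_t^j\partial_xZ_\nu(0,0)=Y_\nu^{(2j+1)}(0)$, we have $\partial_xU_\nu(0,t)=t^\nu+O(|t|^{\nu+1})$. Also $|\Delta Z_\nu|\le1/2$ near the origin. Hence for small $\rho$
\begin{equation}\label{U1}
\tfrac34t^\nu+\tfrac12x\le\partial_xU_\nu(x,t)\le\tfrac32t^\nu+\tfrac32x,\qquad0\le x\le\rho,\quad0\le t\le\rho .
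\end{equation}
For $\nu=2$ this holds for $-\rho\le t\le0$ as well.

Now take $g$ from row B. It is a linear combination of functions $t^ze^{-(\ln t)^2/6}$ with $z\in\mathbb C$. Its Mellin transform $\hat g(\zeta)=\int_0^\infty g(t)t^{-\zeta-1}dt$ is therefore a linear combination of the Gaussians $e^{3(\zeta-z)^2/2}$. The entire function $A(\zeta)$ grows at most exponentially in vertical strips. So the integral
\[
V_B(x)=\frac1{2\pi i}\int_{\re\zeta=b}\hat g(\zeta)A(\zeta)|x|^{2\zeta}\,d\zeta
\]
converges absolutely and does not depend on $b>0$. The function $V_B$ is real and even, and $|V_B^{(j)}(x)|\le C(j,b)|x|^{2b-j}$ for $x\ne0$ and all $j$ and $b$. Thus it is smooth and vanishes at the origin to infinite order. By \eqref{moment} and the Mellin inversion formula, $(K*V_B)(0,t)=g(t)$.

Choose $\eta$ so small that $\chi(x/\eta)V_B(x)$ is supported in $(-1/2,1/2)$ and its second derivative is bounded by $1/4$. Put
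\begin{equation}\label{phiB}
\varphi(x)=\alpha+U_1(x,0)+\chi(x/\eta)V_B(x).
\end{equation}
By \eqref{U0}, $\varphi$ is strictly increasing, and $\varphi\in\cN$. We have $G=U_1+V$, where $V$ is the caloric function with zero flux and initial values $\chi(x/\eta)V_B(x)$. It is even in $x$, and $|\Delta V|\le1/4$ by the maximum principle. So $|\partial_xV|\le|x|/4$. By localization,
\[
V(0,t)-g(t)=O(e^{-c/t})=o(\eps(t)).
\]
Together with \eqref{U1}, this gives \eqref{crit}. Finally, $\partial_tG$ is smooth in $\overline Q_T$ and vanishes at the origin. So $M_k\le C(m_k+t_k)\le Cp_k$ in Lemma~\ref{l:speed}. We arrive at the following result.

\begin{thm}\label{t:smooth}
The function $\varphi\in\cN$ given by \eqref{phiB} is strictly increasing, and $\varphi-x|x|/2\in\mathcal C^\infty(\overline\Omega)$. For this $\varphi$ and $\psi\equiv0$ all assertions of Theorem~\ref{t:cascade} hold. The solutions belong to $W^{2,1}_\infty(Q_T)$ and have Lipschitz phase boundaries.
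\end{thm}

\begin{remark}
The term $x|x|/2$ compensates the jump of $\cH$, so in Theorem~\ref{t:smooth} the initial velocity $\varphi''-\sgn x$ is infinitely smooth.
\end{remark}

\begin{remark}
The set-valued relays of \cite{Alt85,Vis86} contain $\cH$, so our solutions also solve the equations with these relays. Adding dummy variables gives the same results in cylinders $\Omega\times\Omega'$ of any dimension.
\end{remark}

\section{The case of transversal initial data}\label{s:trans}

In this section it is convenient to start the process at a time $-t_0<0$ and to let it branch at $t=0$.

Take $g$ from row C of Table~\ref{tab}, with $|\ln\lambda|\ge\pi+1$. On the complex disc $|z-t|\le t/10$, where $t>0$, we have $|\im\theta(z)|\le\re\theta(z)$ and $\re\theta(z)\ge\theta(t)/2$. Hence $|g(z)|\le2\lambda^{-17}e^{-\theta(t)}$ on this disc. Following Tychonoff \cite{Tyc35}, put
\[
V(x,t)=\sum_{j=0}^\infty g^{(j)}(t)\frac{x^{2j}}{(2j)!}\quad\text{for }t>0,\qquad V(x,t)=0\quad\text{for }t\le0 .
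\]
By Cauchy's inequalities and $j!/(2j)!\le1/j!$, the sum of the absolute values of the terms does not exceed
\[
2\lambda^{-17}\exp\bigl(10x^2t^{-1}-\lambda^6t^{-3}\bigr).
\]
Thus $V$ is caloric for $t>0$ and tends to zero locally uniformly as $t\downarrow0$. It is therefore a smooth caloric function in the whole plane. It is even in $x$, and $V(0,t)=g(t)$ for $t>0$.

By \eqref{U0} and \eqref{U1}, there is $t_0>0$ such that $U_2>0$ on $(0,1]\times[-t_0,0]$ and $\partial_xU_2(0,t)>0$ for $-t_0\le t<0$. We prescribe the flux and the transversal initial function
\[
\psi(t)=\partial_xV(1,t),\qquad\varphi=\alpha+U_2(\cdot,-t_0).
\]
Then $\alpha+U_2$ is a solution on $[-t_0,0]$, and no point switches in this time.

There is no other solution on this interval. Indeed, let a solution $u$ coincide with $\alpha+U_2$ up to a time $t'\in[-t_0,0)$. For a slightly longer time we have $u<\beta$ on $[-1,0]$, so that $\cH(u)\ge-\sgn x$ almost everywhere. By comparison, $u\ge\alpha+U_2>\alpha$ for $x>0$. Hence no point switches, and $u=\alpha+U_2$ beyond $t'$.

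From $t=0$ on, the frozen solution is $G=U_2+V$. It satisfies $G(0,t)=g(t)$, and $|\partial_xV|\le|x|/4$ in $\Omega$ for small $t$. By \eqref{U1}, condition \eqref{crit} holds, so Theorem~\ref{t:cascade} applies. Since $\partial_tU_2=O(|x|)$ and $\partial_tV=O(t^2)$, we also have $M_k\le Cp_k$ in Lemma~\ref{l:speed}. Shifting time by $t_0$, we obtain the following theorem.

\begin{thm}\label{t:branch}
There are $0<t_0<T$, a transversal function $\varphi$ with $\varphi-x|x|/2$ real analytic, and a flux $\psi\in\mathcal C^\infty([0,T])$ vanishing on $[0,t_0]$, with the following properties.

Problem \eqref{P} has exactly one solution in $Q_{t_0}$. This solution has a continuum of extensions to solutions in $Q_T$. All of them belong to $W^{2,1}_\infty(Q_T)$, have a single Lipschitz phase boundary, and are transversal at every moment $t\ne t_0$.
\end{thm}

\begin{remark}
Thus the uniqueness of transversal solutions is destroyed if transversality fails at a single point of $\overline Q_T$. We do not know whether a solution with transversal data can branch when the flux is zero for all times.
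\end{remark}

\section{On the divergence of lattice approximations}\label{s:lattice}

Let $1/h$ be a positive integer and $\Omega_h=\Omega\cap h(\mathbb Z+\frac12)$. Let $\Delta_h$ be the second difference quotient on $\Omega_h$, with even reflection at $\pm1$. For $\varphi$ given by \eqref{phiB}, consider the system
\begin{equation}\label{Ph}
\partial_tu^h-\Delta_hu^h=\cH(u^h),\qquad u^h(\cdot,0)=\varphi\quad\text{on }\Omega_h,
\end{equation}
with the same initial phases as before. It has a unique solution, obtained by passing from one switching to the next. We keep $\rho$, $T$ and the cascade of row B. Recall that $\lambda_k\to0$ and $t_k\asymp d_k$ in this row.

Let $G^h$ and $E^h\ge0$ be the lattice analogues of $G$ and $E$, the integral over $\Omega$ being replaced by $h\sum_{\Omega_h}$.

\begin{lemma}\label{l:h}
At the nodes, $|G^h-G|\le Ch^2$ and $|E^h-E|\le Ch$ for $0\le t\le T$.
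\end{lemma}

\begin{proof}
The function $S^h=S-\frac18h^2\sgn x$ satisfies $\Delta_hS^h=\sgn x$. The caloric function $Z=G-S$ remains smooth after even reflection at $\pm1$. So $G^h-S^h-Z$ has initial values and right-hand side of order $h^2$. The maximum principle gives the first estimate.

The Neumann eigenfunctions $e_0=2^{-1/2}$ and $e_l=\cos\frac{\pi l(x+1)}2$, $l\ge1$, have the eigenvalues $\mu_l=(\pi l/2)^2$. For $l<2/h$ their restrictions form an orthonormal eigenbasis of $-\Delta_h$, with the eigenvalues $\mu_l^h=4h^{-2}\sin^2(\pi lh/4)$. Here $l^2\le\mu_l^h\le\mu_l\le\mu_l^h+Ch^2l^4$. We have
\[
E=2\sum_le_l(x)e_l(y)\int_0^te^{-\mu_l\tau}d\tau,
\]
and similarly for $E^h$. Hence
\[
|E^h-E|\le2\sum_{1\le l<2/h}\Bigl(\frac1{\mu_l^h}-\frac1{\mu_l}\Bigr)+2\sum_{l\ge2/h}\frac1{\mu_l}\le Ch .\qedhere
\]
\end{proof}

By \eqref{margin}, for small $h$ only the nodes in $(0,\rho)$ can switch, each at most once, and
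\[
u^h=\alpha+G^h+W^h,\qquad W^h(x,t)=h\sum_yE^h\bigl(x,y,t-r(y)\bigr).
\]
By \eqref{crit} and Lemma~\ref{l:h}, $G^h(x,t)\ge G(0,t)+\frac34p(t)x+\frac18x^2-Ch^2$ at these nodes. So there is an integer $L$, independent of $h$, such that
\begin{equation}\label{Gh}
G^h(x,t)\ge G(0,t)+\tfrac34p(t)x\qquad\text{for }Lh<x<\rho .
\end{equation}
We call the $L$ nodes in $(0,Lh)$ \emph{exceptional}. By \eqref{Gh}, all other nodes obey \eqref{conf}. Let $s^h(t)$ be $h$ times the number of nodes that have switched by time $t$.

Fix a large $n$. For $k\ge n+2$ choose $h=h_k$ with $m_k/20\le h\le m_k/10$. In this section we call $J_j$ \emph{active} if $s^h(t_j)\ge m_j/20$, and \emph{silent} if only exceptional nodes switch during $J_j$. The constants below do not depend on $j$, $k$ or $n$.

\textbf{Step 1.} \emph{The window $J_k$ is active.} Otherwise no node has switched by time $t_k$. But then \eqref{dip} and \eqref{scales} give
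\[
u^h(h/2,t_k)-\alpha\le-\eps_k/4+Ch^2\le-\eps_k/4+C\lambda_k\eps_k<0,
\]
a contradiction.

\textbf{Step 2.} \emph{If $n\le j<k$ and $J_{j+1}$ is active, then $J_j$ is silent.} The nodes switched by time $t_{j+1}$ lie in $(0,(L+4)m_{j+1}]\subset(0,4m_j]$. For $t\in J_j$ and $0<x\le4m_j$ we get
\[
W^h(x,t)\ge\frac{m_{j+1}}{20}\bigl(\sqrt{d_j}-4m_j-Ch\bigr)\ge\frac{m_{j+1}\sqrt{d_j}}{40}>2\eps_j .
\]
By \eqref{Gh} and (C1), only exceptional nodes can switch during $J_j$.

\textbf{Step 3.} \emph{If $n\le j\le k-2$ and $J_{j+1}$ is silent, then $J_j$ is active.} A node switched by time $t_j$ either lies in $(0,(L+4)m_{j+2}]$, or lies in $(0,4m_j]$ and has switched during $J_j$. By \eqref{E}, Lemma~\ref{l:h} and \eqref{scales},
\[
W^h(x,t_j)+|G^h-G|\le C\bigl(m_{j+2}\sqrt{t_j}+m_j|J_j|^{1/2}+m_j^2\bigr)\le C\lambda_j^{1/2}\eps_j<\eps_j/4 .
\]
By \eqref{dip}, all nodes in $(0,m_j/8]$ have switched. So $s^h(t_j)\ge m_j/8-h\ge m_j/20$.

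It follows that on the interval $(t_n^+,t_{n-1}^-)$ we have $s^{h_k}\ge m_n/20$ if $k-n$ is even, and $s^{h_k}\le Cm_{n+1}\le m_n/40$ if $k-n$ is odd. Extend $u^h$ as a constant to each cell of length $h$ centred at a node. Summing \eqref{Ph} over the nodes gives
\[
\frac d{dt}\int_\Omega u^h\,dx=2s^h(t).
\]
So the integrals $\int_\Omega u^{h_k}dx$ do not converge weakly on $(t_n^+,t_{n-1}^-)$. The functions $u^h$ are uniformly bounded, and $n$ may be taken arbitrarily large. This yields the next result.

\begin{thm}\label{t:lattice}
For the initial function \eqref{phiB} and any $\tau>0$, the solutions $u^h$ of \eqref{Ph} have no limit in the sense of distributions in $Q_\tau$ as $h\to0$.
\end{thm}

\section{On the sharpness of the order of degeneracy}\label{s:sharp}

Let $\varphi$ be admissible, $\varphi(0)=\alpha$, and
\[
\kappa(\varphi)=\liminf_{x\to0}\frac{\varphi'(x)}{|x|}.
\]
In this section the requirement $\varphi\in W^2_\infty(\Omega)$ may be weakened to $\varphi\in W^{2-2/q}_q(\Omega)$, $q>3$. For transversal data $\kappa(\varphi)=\infty$. We use the construction \eqref{margin}--\eqref{diff} with $\delta=0$; it does not rely on a cascade.

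Suppose that $1<\kappa<\kappa'<\kappa(\varphi)$, and take $\rho$ so small that $\varphi'(x)\ge\kappa'|x|$ for $|x|\le2\rho$. Let $\xi:[0,T]\to[0,\rho]$ be any continuous nondecreasing function with $\xi(0)=0$. Since $\partial_xN=-\partial_yD$,
\[
\partial_xv^\xi(x,t)=\int_\Omega D(x,y,t)\varphi'(y)\,dy-2\int_0^tD(x,\xi(\tau),t-\tau)\,d\tau .
\]
For $|x|\le\rho$ the first term is at least $\kappa'K*|y|-O(e^{-c/t})$. The subtracted term is at most $2\sqrt{t/\pi}$. By \eqref{abs}, for small $T$ we have
\begin{equation}\label{sq}
\partial_xv^\xi\ge2(\kappa-1)\sqrt{t/\pi}\qquad\text{on }[0,\rho]\times(0,T].
\end{equation}

The functions $v^\xi$ are bounded in $W^{2,1}_q(Q_T)$, see \cite[Ch.~IV]{LSU67}, and hence equicontinuous. By \eqref{sq}, the functions $a$ from \eqref{R} are equicontinuous away from $t=0$. Since $\varphi(x)>\alpha$ for $x>0$, they tend to zero as $t\to0$, uniformly in $\xi$. Together with \eqref{diff}, this shows that $\cR_0$ is a continuous map, with precompact range, of the closed convex set of all such $\xi$ into itself. By Schauder's theorem it has a fixed point $s$, and $u=v^s$ is a solution.

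For uniqueness we use a weighted form of the argument in \cite{GT12}. Let $\tilde u$ be any solution in $Q_T$. Put
\[
B=\sup_{Q_T}\frac{|u-\tilde u|}t\le2,\qquad\ell(t)=\frac{B\sqrt{\pi t}}{2(\kappa-1)} .
\]
Let $x\in(0,\rho)$. If $x>s(t)+\ell(t)$, then \eqref{sq} gives $u(x,\tau)>\alpha+B\tau$ for all $\tau\le t$. So $x$ is still in phase~II for $\tilde u$. If $x<s(t)-\ell(t)$, take $\tau\le t$ with $a(\tau)=s(t)$. Then $u(x,\tau)<\alpha-B\tau$, so $x$ has switched for $\tilde u$.

Thus $\cH(\tilde u)-\cH(u)$ vanishes for $|x-s(t)|>\ell(t)$ and outside $(0,\rho)$. It takes values in $[0,2]$ to the right of $s(t)$ and in $[-2,0]$ to the left. Consequently, with $o(1)\to0$ as $T\to0$,
\[
|u-\tilde u|(x,t)\le(1+o(1))\int_0^t\frac{2\ell(\tau)\,d\tau}{\sqrt{4\pi(t-\tau)}}=(1+o(1))\,\frac{\pi}{4(\kappa-1)}\,Bt .
\]
If $\kappa>1+\pi/4$ and $T$ is small, this forces $B=0$. We have proved the last theorem.

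\begin{thm}\label{t:sharp}
Let $\varphi$ be admissible, $\varphi(0)=\alpha$ and $\psi\equiv0$. If $\kappa(\varphi)>1$, then problem \eqref{P} has a solution for small $T$. If $\kappa(\varphi)>1+\pi/4$, then for small $T$ this solution is unique.
\end{thm}

\begin{remark}
In particular, the solution is unique if $\varphi'(x)\ge c|x|^\mu$ near the origin with $\mu<1$. On the other hand, the data in Theorem~\ref{t:open} have $\kappa(\varphi)=1+\frac{\sqrt\pi}2\lambda^3+O(\lambda^4)>1$. So linear vanishing of $\varphi'$ is exactly the order at which uniqueness is lost. The least $\kappa_*$ such that $\kappa(\varphi)>\kappa_*$ implies local uniqueness satisfies $1<\kappa_*\le1+\pi/4$; we do not know its value.
\end{remark}

\begin{thebibliography}{99}

\bibitem{HJ80} F.C.~Hoppensteadt, W.~J\"ager. Pattern formation by bacteria. In \emph{Biological Growth and Spread}, Lecture Notes in Biomath. 38, pages 68--81. Springer, 1980.

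\bibitem{Vis94} A.~Visintin. \emph{Differential Models of Hysteresis}. Springer, 1994.

\bibitem{Alt85} H.W.~Alt. On the thermostat problem. \emph{Control Cybernet.}, 14:171--193, 1985.

\bibitem{Vis86} A.~Visintin. Evolution problems with hysteresis in the source term. \emph{SIAM J. Math. Anal.}, 17:1113--1138, 1986.

\bibitem{AU15} D.E.~Apushkinskaya, N.N.~Uraltseva. Free boundaries in problems with hysteresis. \emph{Philos. Trans. Roy. Soc. A}, 373:20140271, 2015.

\bibitem{Vis14} A.~Visintin. Ten issues about hysteresis. \emph{Acta Appl. Math.}, 132:635--647, 2014.

\bibitem{CGT16} M.~Curran, P.~Gurevich, S.~Tikhomirov. Recent advances in reaction-diffusion equations with non-ideal relays. In \emph{Control of Self-Organizing Nonlinear Systems}, pages 211--234. Springer, 2016.

\bibitem{GT18} P.~Gurevich, S.~Tikhomirov. Spatially discrete reaction-diffusion equations with discontinuous hysteresis. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 35:1041--1077, 2018.

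\bibitem{ATU24} D.E.~Apushkinskaya, S.B.~Tikhomirov, N.N.~Uraltseva. Properties of the phase boundary in the parabolic problem with hysteresis (in Russian). arXiv:2411.17512, 2024.

\bibitem{GShT13} P.~Gurevich, R.~Shamin, S.~Tikhomirov. Reaction-diffusion equations with spatially distributed hysteresis. \emph{SIAM J. Math. Anal.}, 45:1328--1355, 2013.

\bibitem{GT12} P.~Gurevich, S.~Tikhomirov. Uniqueness of transverse solutions for reaction-diffusion equations with spatially distributed hysteresis. \emph{Nonlinear Anal.}, 75:6610--6619, 2012.

\bibitem{GT17} P.~Gurevich, S.~Tikhomirov. Rattling in spatially discrete diffusion equations with hysteresis. \emph{Multiscale Model. Simul.}, 15:1176--1197, 2017.

\bibitem{Bre60} A.~Bressan. Incompatibilit\`a dei teoremi di esistenza e di unicit\`a del moto per un tipo molto comune e regolare di sistemi meccanici. \emph{Ann. Scuola Norm. Sup. Pisa}, 14:333--348, 1960.

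\bibitem{Sch78} M.~Schatzman. A class of nonlinear differential equations of second order in time. \emph{Nonlinear Anal.}, 2:355--373, 1978.

\bibitem{Bal00} P.~Ballard. The dynamics of discrete mechanical systems with perfect unilateral constraints. \emph{Arch. Ration. Mech. Anal.}, 154:199--274, 2000.

\bibitem{Tyc35} A.~Tychonoff. Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur. \emph{Mat. Sb.}, 42:199--216, 1935.

\bibitem{LSU67} O.A.~Ladyzhenskaya, V.A.~Solonnikov, N.N.~Uraltseva. \emph{Linear and Quasilinear Equations of Parabolic Type} (in Russian). Nauka, Moscow, 1967.

\end{thebibliography}

\end{document}
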